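\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sys}{sys}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}

\title{Optimal counting and entropy bounds\\ for hyperbolic surface amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

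\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal factor, the largest entropy of a proper hyperbolic surface amalgam with given bounds on its area, gluing length and systole. We also prove a bound with the same exponent for the number of closed geodesics of length at most $L$, valid for every $L$. This sharpens the main theorem of Parlier and Wu. When the gluing length is unrestricted we find the leading constant: for area $A$ and small systole $s$, the largest entropy is asymptotic to $\frac2s\log\frac As$. In the other direction, the smallest entropy for area $A$ and gluing length $B$ is $e^{\pi B/(6A)}$, again up to a universal factor.
\end{abstract}

\section{Introduction}

On a closed hyperbolic surface, the number of closed geodesics of length at most $L$ grows at exponential rate $1$. A lemma of Buser \cite[Lemma 6.6.4]{Buser} makes this uniform: the number of primitive ones is at most a universal constant times $\Area\cdot e^L$. The purpose of this paper is to find the optimal form of this statement for proper hyperbolic surface amalgams. These are the spaces obtained from compact hyperbolic surfaces by identifying their boundary geodesics in groups of three or more \cite{Buyalo,Lafont}.

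Let $\G_X(L)$ be the set of primitive closed geodesics of length at most $L$ on such a space $X$. Its exponential growth rate is the volume entropy $h(X)$ (see \cite{Leuzinger,Ricks} and \cite[Section 2.3]{PW}). Buyalo \cite{Buyalo} showed that $h(X)>1$, and that $h(X)$ tends to infinity with the length of the gluing curves. Parlier and Wu \cite[Theorem 1.1]{PW} gave an upper bound in terms of the area $A$, the total length $B$ of the gluing curves, and $r_0=\frac14\min\{\log3,\sys(X)\}$:
\begin{equation}\label{eq:PW}
\#\G_X(L)\le\frac{4A}{\pi r_0^2}\,e^{H(L+r_0)},\qquad
H=\frac{25AB}{\pi r_0^2}\log\Big(15+\frac{3AB}{4\pi r_0}\Big).
\end{equation}

Our main result replaces $H$ by the correct exponent. Let $\X(A,B,s)$ be the class of proper hyperbolic surface amalgams with area at most $A$, gluing length at most $B$ and systole at least $s$. With $\log^+x=\max\{\log x,0\}$, put
\[
\delta=\delta(B)=2\arcsinh\frac1{\sinh(B/2)},\qquad
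\Phi(A,B,s)=1+\frac{\log A+\log^+\min\{1/s,\ s/\delta\}}{\max\{s,\delta\}}.
\]
The number $\delta(B)$ is the full width of the standard collar of a geodesic of length $B$, and $\delta(B)\sim4e^{-B/2}$ as $B\to\infty$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] For every $X\in\X(A,B,s)$ and every $L>0$,
\[
\#\G_X(L)\le CA\,e^{C\Phi(A,B,s)L}\qquad\text{and}\qquad h(X)\le C\,\Phi(A,B,s).
\]
\item[(ii)] If $A\ge8\pi$ and $\X(A,B,s)$ is nonempty, then it contains an amalgam $X$ with
\[
h(X)\ge\Phi(A,B,s)/C.
\]
\end{enumerate}
\end{theorem}

The ratio $H/\Phi$ is always at least a universal constant times $AB/r_0$. For $s\le1$ the theorem exhibits three regimes:
\[
\Phi-1=\frac{\log A}{\delta}\ \text{ if } s\le\delta,\qquad
\frac{\log(As/\delta)}{s}\ \text{ if }\delta\le s\le\sqrt\delta,\qquad
\frac{\log(A/s)}{s}\ \text{ if } s\ge\sqrt\delta .
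\]
If either $B$ or $s$ is left unrestricted, we can also find the leading constant.

\begin{theorem}\label{thm:sys}
There is a universal constant $C$ such that, with $Q=A/\min\{s,1\}$, every proper hyperbolic surface amalgam of area at most $A$ and systole at least $s$ satisfies
\[
s\,h(X)\le2\log Q+4\log\log Q+C.
\]
For every $s>0$ and every $A\ge e^{C(1+s)}$, there is such an amalgam with
\[
s\,h(X)\ge2\log Q-2\log\log Q-C(1+s).
\]
\end{theorem}

The mere existence of a bound without $B$ follows from a classical packing argument of Katok \cite{Katok}, as used by Katz and Sabourau \cite{KS}. That argument is all we use for the upper bound when $s>1$. For small $s$ it gives $A/s^2$ in place of $A/s$, so it loses a factor of two at fixed area.

\begin{theorem}\label{thm:glue}
Let $X$ be a proper hyperbolic surface amalgam of gluing length $B$, with at most $n$ boundary components attached to each gluing curve. Then
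\[
h(X)\le1+\frac{\log(n-1)}{\delta(B)}.
\]
For every $B>0$ and every even $n\ge4$, the supremum of $h(X)$ over these amalgams is at least $\log(n-1)/\delta(B)$. For $n=4$ it suffices to consider amalgams of area $4\pi$.
\end{theorem}

For $n=4$ the supremum is therefore asymptotic to $\frac{\log3}4e^{B/2}$, which improves the lower bound $ce^{B/2}/B$ of \cite[Theorem 1.3]{PW}. The closest result to Theorem \ref{thm:glue} is due to Cavallucci and Incerti-Medici \cite{CIM}, who study branched coverings. Their estimates apply to the amalgam $X_{S,\beta,m}$ formed by $m$ copies of a closed surface $S$ glued along a simple closed geodesic $\beta$. They give
\[
\frac{\log(m-1)}{\omega}\le h(X_{S,\beta,m})\le1+\frac{\log(2m)}\omega,
\]
where $\omega$ is the length of the shortest orthogeodesic from $\beta$ to itself. The upper bound in Theorem \ref{thm:glue} is an elementary counterpart of this for arbitrary amalgams.

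Our last result identifies the smallest possible entropy. Let $n(\gamma)\geq 3$ be the number of boundary components attached to a gluing curve $\gamma$.

\begin{theorem}\label{thm:lower}
Every proper hyperbolic surface amalgam of area $A$ and gluing length $B$ satisfies
\[
h(X)\ \ge\ \exp\Big(\frac{\pi}{6A}\sum_\gamma\big(n(\gamma)-2\big)\ell(\gamma)-2\Big)\ \ge\ e^{-2}\,e^{\pi B/(6A)}.
\]
For every $A\in\{2\pi,4\pi,6\pi,\dots\}$ and every $B>0$, there is such an amalgam with $h(X)\le10\,e^{\pi B/(6A)}$.
\end{theorem}

Lower bounds that are linear in $B$ were proved for $X_{S,\beta,m}$ in \cite[Theorem 1.2]{PW}; see also Ledrappier and Lim \cite{LL}. For these particular spaces with $m\ge3$, exponential growth can be extracted from \cite{CIM}. Theorems \ref{thm:glue} and \ref{thm:lower} show that, at fixed area, the entropy is exponential in $B$ for all amalgams. Moreover, Theorems \ref{thm:sys} and \ref{thm:lower} together give
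\[
B\le\frac{6A}\pi\Big(\log\frac{\log Q}{s}+C\Big).
\]
So the gluing length cannot tend to infinity while the area is fixed and the systole is bounded below. This is the regime for which \cite{PW} left a gap between the rates $B$ and $B\log B$.

We do not determine the best constant in Theorem \ref{thm:main}, nor the second order term in Theorem \ref{thm:sys}.

\medskip\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} collects the geometry we need and sets up two tools. Upper bounds come from counting the continuations of a single geodesic, and lower bounds come from graphs mapped into $X$. The upper bounds are proved in Section \ref{sec:upper}, where the main point is a commutator argument for the middle regime. Section \ref{sec:examples} constructs amalgams that attain them, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

\section{Preliminaries and technical lemmas}\label{sec:prelim}

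Throughout, $c$ and $C$ denote positive universal constants whose values may change from line to line. We write $D(x,r)$ for an open ball.

\subsection{Hyperbolic geometry}

Let $W,W'$ be lines in $\HH$ at distance $u>0$. Their \emph{standard parametrizations} are by arclength, starting at the feet of the common perpendicular and running to the same side of it. In these parametrizations
\[
\cosh d(W(t),W'(t'))=\cosh u\cosh t\cosh t'-\sinh t\sinh t'
\]
(see \cite[Section 2.3]{Buser}), and consequently
\begin{align}
d(W(t),W'(t'))&\ge|t-t'|,\label{eq:drift}\\
\sinh\tfrac12d(W(t),W'(t))&=\sinh(u/2)\cosh t,\label{eq:rung}\\
\sinh d(W(t),W')&=\sinh u\cosh t.\label{eq:dist}
\end{align}
We call the segment $[W(t),W'(t)]$ the \emph{rung} at $t$. By \eqref{eq:rung}, its length is at most $u\cosh t$.

\begin{lemma}\label{lem:fellow}
Let $V,V'$ be unit speed lines in $\HH$ at positive distance, with $d(V(0),V'(0))\le\eps$. After reversing $V'$ if necessary, $d(V(t),V'(t))\le3\eps e^{|t|}$ for all $t$.
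\end{lemma}

\begin{proof}
After reversing $V'$ if necessary, we can write $V(t)=W(a+t)$ and $V'(t)=W'(a'+t)$ with $W,W'$ standard. By \eqref{eq:drift} we have $|a-a'|\le\eps$, so the rung at $a$ has length at most $2\eps$. Since $\cosh(a+t)\le e^{|t|}\cosh a$, the rung at $a+t$ has length at most $2\eps e^{|t|}$ by \eqref{eq:rung}. Adding $|a-a'|$ gives the claim.
\end{proof}

Let $\Sigma$ be a compact hyperbolic surface with nonempty geodesic boundary. By an \emph{arc} in $\Sigma$ we mean a nontrivial geodesic segment that meets $\partial\Sigma$ exactly at its endpoints. An arc lifts to a segment between two distinct boundary lines of the universal cover. It is therefore homotopic, with endpoints sliding along $\partial\Sigma$, to an orthogeodesic of no greater length.

\begin{lemma}\label{lem:surface}
The following hold for every such $\Sigma$.
\begin{enumerate}
\item[(a)] The orthogeodesics of length at most $1/2$ are simple and pairwise disjoint, and there are at most $3|\chi(\Sigma)|$ of them.
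\item[(b)] No point of the universal cover is within distance $1/2$ of three boundary lines.
\item[(c)] For $0<\eps\le1/2$, the $\eps$-neighborhood of $\partial\Sigma$ has area at most $2\Area(\Sigma)\,\eps\log(2/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to the orientation cover, we may assume that $\Sigma$ is orientable.

(a) These orthogeodesics double to primitive closed geodesics of length at most $1$ on the double of $\Sigma$. Such geodesics are simple and pairwise disjoint \cite[Theorems 4.1.6 and 4.2.1]{Buser}. The double has genus $g$ with $3g-3=3|\chi(\Sigma)|$.

(b) (Compare \cite[Lemma 2.2]{PW}.) The half-planes cut off by the boundary lines are disjoint. A half-plane at distance $\rho\le1/2$ from a point subtends the angle $2\arccos(\tanh\rho)>2\pi/3$ there.

(c) This is the familiar estimate for neighborhoods of geodesic laminations; compare \cite{Thurston}. Up to a null set, $\Sigma$ is a disjoint union of $\Area(\Sigma)/\pi$ open ideal triangles that miss $\partial\Sigma$, two for each pair of pants in a decomposition. It suffices to measure the part of each triangle within distance $\eps$ of its sides. In the upper half-plane, the triangle with vertices $0,1,\infty$ consists of six isometric copies of $\{0\le x\le\frac12,\ x^2+y^2\ge1\}$. On this region the nearest side is $x=0$, at distance $\arcsinh(x/y)$. With $\sigma=\sinh\eps$, the area in question is at most
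\[
6\int_{\sqrt3/2}^\infty\min\{\tfrac12,\sigma y\}\,\frac{dy}{y^2}=6\sigma\log\frac{e}{\sqrt3\,\sigma}\le2\pi\eps\log\frac2\eps.\qedhere
\]
\end{proof}

\noindent\textbf{Pairs of pants.} Note that $\sinh(B/2)\sinh(\delta(B)/2)=1$. Thus $\delta(\cdot)$ is a decreasing involution of $(0,\infty)$, and $\delta(1)>2$. Let $P(B,b)$ be the pair of pants with two boundary components of length $B$, the \emph{legs}, and one of length $b$, the \emph{waist}. Its \emph{main seam} is the simple orthogeodesic joining the two legs.

\begin{lemma}\label{lem:pants}
Let $a$ be the length of the main seam of $P(B,b)$, and let $a'$ be the distance from the waist to the legs.
\begin{enumerate}
\item[(a)] We have $\sinh(a/2)=\cosh(b/4)\sinh(\delta(B)/2)$ and $\sinh a'\ge1/\cosh(b/4)$. In particular $a\le\cosh(b/4)\,\delta(B)$.
\item[(b)] An arc of length at most $1/2$ with both endpoints on the legs is homotopic to the main seam.
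\item[(c)] If $a\le1/2$, every arc with both endpoints on the waist is longer than $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair of pants consists of four isometric right-angled pentagons, with consecutive sides of lengths $a/2$, $B/2$, $a'$, $b/4$. The pentagon formula \cite[Theorem 2.3.4]{Buser} gives
\[
\cosh(b/4)=\sinh(a/2)\sinh(B/2),\qquad\cosh(a/2)=\sinh a'\sinh(b/4),
\]
and (a) follows.

For (b), Lemma \ref{lem:surface}(a) reduces us to simple orthogeodesics. Apart from the main seam, the only candidates are the two simple orthogeodesics from a leg to itself. By the pentagon formula they have length $2z$, where $\cosh z=\sinh a\sinh(B/2)\ge2$. So they are too long.

In (c), a counterexample would give an orthogeodesic disjoint from the main seam, by Lemma \ref{lem:surface}(a). It would lie in an annulus around the waist and be homotopic into the waist, which is impossible.
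\end{proof}

\subsection{Surface amalgams}

\begin{definition}[compare \cite{Lafont,PW}]
Take finitely many compact connected hyperbolic surfaces with nonempty geodesic boundary, called \emph{chambers}, and call their boundary components \emph{cuffs}. Attach each cuff by an isometry to one of finitely many circles, the \emph{gluing curves}. The resulting length space $X$ is a \emph{proper hyperbolic surface amalgam} if it is connected and each gluing curve $\gamma$ receives $n(\gamma)\ge3$ cuffs.
\end{definition}

From now on we simply say \emph{amalgam}. We write $\Gamma$ for the union of the gluing curves. A chamber $\Sigma$ has area $2\pi|\chi(\Sigma)|$ and at most $3|\chi(\Sigma)|$ cuffs, so $\Area(X)\ge2\pi$ and $n(\gamma)\le\Area(X)$.

\medskip\noindent\textbf{The universal cover.} We recall its standard description; see \cite{BH,Lafont}. The space $\tX$ is CAT($-1$). Hence balls are convex, each nontrivial deck transformation has a unique axis, and abelian subgroups of $\pi_1(X)$ are cyclic. The lifts of gluing curves are called \emph{walls}, and the lifts of chambers are called \emph{sheets}. Their incidence graph is a bipartite tree $\T$. The sheets along a path in $\T$ form a convex subset of $\tX$, called a \emph{gallery}, which is isometric to a convex subset of $\HH$. Any two walls lie in a gallery, so \eqref{eq:drift}--\eqref{eq:dist} and Lemma \ref{lem:fellow} apply to them.

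A geodesic that is not contained in a wall $W$ meets it at most once. On reaching $W$, it can be prolonged in exactly one way into each of the other $n(W)-1$ adjacent sheets, where $n(W)=n(\gamma)$ if $W$ covers $\gamma$. Each component of $\tX\setminus W$ contains an isometric copy of an open half-plane bounded by $W$, obtained by choosing one new sheet at each further wall. In particular, every point lies in an isometric copy of $\HH$, and $\Area D(x,r)\ge\pi r^2$. A deck transformation that preserves a wall translates along it, and it preserves each adjacent sheet because cuffs are attached by isometries.

By the collar lemma \cite[Theorem 4.1.1]{Buser}, the cuffs of a chamber have disjoint embedded half-collars, of width $\delta(\ell)/2$ for a cuff of length $\ell$. So if $X$ has gluing length at most $B$, distinct walls $W,W'$ covering $\gamma,\gamma'$ satisfy
\begin{equation}\label{eq:collar}
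d(W,W')\ge\tfrac12\delta(\ell(\gamma))+\tfrac12\delta(\ell(\gamma'))\ge\delta(B).
\end{equation}

\begin{lemma}\label{lem:net}
Let $X\in\X(A,B,s)$ and $0<r\le1/2$. There is a set $Z_r\subset\Gamma$ of at most $CA(1+r/\delta)$ points with the following property. If a point $x$ of a wall $W$ is within distance $r$ of another wall, then $W$ contains a lift of a point of $Z_r$ within distance $1/2$ of $x$.
\end{lemma}

\begin{proof}
Follow the shortest segment from $x$ to the other wall until it first meets a wall $W'\ne W$. Then $W$ and $W'$ bound a common sheet. Write $x=W(t)$ in the standard parametrization. By \eqref{eq:dist} and \eqref{eq:collar}, we have $|t|\le\cosh t\le\sinh r/\sinh\delta\le2r/\delta$. The point $W(0)$ projects to a foot of an orthogeodesic of length at most $1/2$, and there are at most $3A/\pi$ such feet by Lemma \ref{lem:surface}(a). Let $Z_r$ consist of the points reached from these feet by moving along $\Gamma$ an integer distance at most $2r/\delta+1$.
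\end{proof}

\subsection{Entropy, branching and graphs}

The entropy of $X$ is $h(X)=\lim_{R\to\infty}\frac1R\log\Area D(x,R)$, where $x\in\tX$. It is also the growth rate of the number of elements of $\pi_1(X)$ represented by based loops of length at most $R$. Since $\tX$ contains a hyperbolic plane, $h(X)\ge1$.

A \emph{direction} at $x\in\tX$ is a germ of a unit speed geodesic starting at $x$. A \emph{continuation of length $t$} of a direction $v$ is a geodesic segment of length $t$ with initial direction $v$, together with a direction at its endpoint that prolongs it. Let $N(v,t)$ be the number of these continuations, and let $N(t)=\sup_vN(v,t)$. Two continuations of $v$ that reach the same wall pass through the same sheets on the way, so they agree until they reach it. Therefore
\begin{equation}\label{eq:N}
N(v,t)=1+\sum_W\big(n(W)-2\big),
\end{equation}
where $W$ runs over the walls met transversally by continuations of $v$ at times in $(0,t]$.

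\begin{lemma}\label{lem:branch}
Let $X$ be an amalgam.
\begin{enumerate}
\item[(a)] For all $x\in\tX$ and $R>0$, we have $\Area D(x,R)\le\pi e^RN(R)$.
\item[(b)] Let $\lambda\ge0$ and $0<r_1\le r_2$. Suppose that for every direction $v$ there is $r\in[r_1,r_2]$ with $N(v,r)\le e^{\lambda r}$. Then $N(t)\le e^{\lambda(t+r_2)}$ for all $t$, and $h(X)\le1+\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By approximation we may assume that $x$ is interior to a sheet. Send $y\in\tX$ to the point of $\HH$ whose polar coordinates are the length and the initial direction of $[x,y]$. This map is isometric on each gallery that starts at the sheet of $x$, and hence on each sheet. It is at most $N(R)$-to-one on $D(x,R)$, and a hyperbolic disk of radius $R$ has area at most $\pi e^R$.

(b) Given $v$, choose $r$ as in the hypothesis. If $t\le r$, then $N(v,t)\le e^{\lambda r_2}$. Otherwise $N(v,t)\le e^{\lambda r}N(t-r)$. The bound on $N(t)$ follows by induction on $\lceil t/r_1\rceil$, and the bound on $h(X)$ then follows from (a).
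\end{proof}

For a finite connected metric graph $G$, let $h(G)$ be the growth rate of the number of reduced edge paths of length at most $R$ from a fixed vertex. Counting only closed paths gives the same rate. If all edges have length $a$, then a rose with $m$ petals has entropy $\log(2m-1)/a$. A \emph{theta graph}, with two vertices joined by $m\ge2$ such edges, has entropy $\log(m-1)/a$.

A map from $G$ to $X$ is \emph{admissible} if it sends vertices to $\Gamma$, sends each edge by arclength onto an arc in a chamber, and the half-edges at any one vertex arrive there through different cuffs.

\begin{lemma}\label{lem:graph}
If there is an admissible map $G\to X$, then $h(X)\ge h(G)$.
\end{lemma}

\begin{proof}
The image of a nontrivial reduced edge path lifts to a path in $\tX$ that changes sheet at every wall it meets. This gives a path in $\T$ without backtracking, so the lift is not closed. Hence the map is injective on fundamental groups. It also preserves the lengths of paths.
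\end{proof}

\section{Counting geodesics}

\noindent\textbf{Notation.} Given $A,B,s$, we write $\delta=\delta(B)$ and
\[
\mu=\max\{s,\delta\},\qquad K=\min\{1/s,\,s/\delta\},\qquad\Psi=\log A+\log^+K.
\]
Thus $\Phi=1+\Psi/\mu$, and $\Psi>1$ since $A\geq 2\pi$.

\subsection{Upper bounds}\label{sec:upper}

Fix $X\in\X(A,B,s)$. The argument has four steps.
\begin{itemize}
\item \emph{Step 1:} bound $N$ using the distance between walls.
\item \emph{Step 2:} bound $N$ using the area of a neighborhood of $\Gamma$.
\item \emph{Step 3:} bound $N$ using commutators of deck transformations.
\item \emph{Step 4:} combine these bounds and count closed geodesics.
\end{itemize}

\noindent\textbf{Step 1: The distance between walls.} Suppose that $n(\gamma)\le n$ for all $\gamma$. By \eqref{eq:collar}, a geodesic crosses at most one wall at times in $(0,\delta]$. Hence
\begin{equation}\label{eq:step1}
N(\delta)\le n-1.
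\end{equation}
With Lemma \ref{lem:branch}(b), this proves the upper bound in Theorem \ref{thm:glue}.

\medskip\noindent\textbf{Step 2: The area near the gluing curves.}

\begin{proposition}\label{prop:area}
If $0<\eps<\frac12\min\{s,1\}$, then
\[
N\Big(\frac s2-\eps\Big)\le\frac{4A}{\pi\eps}\log\frac2\eps.
\]
\end{proposition}

\begin{proof}
Let $v$ be a direction at $x$, and let $r=s/2-\eps$. We may assume that $N(v,r)>1$, so that every continuation of length $r$ meets a wall at a positive time. For each continuation, let $W$ be the last wall it meets and $y$ the meeting point. Let $U$ be the component of $\tX\setminus W$ into which it proceeds. Two different continuations enter different sheets at some wall, and their sets $U$ lie in different components of the complement of that wall. So the sets $U$ are pairwise disjoint.

Each $U$ contains an open half-disk of radius $\eps$ centered at $y$, of area at least $\pi\eps^2/2$. These half-disks lie in $D(x,s/2)$, which projects injectively to $X$. Their images lie in the $\eps$-neighborhood of $\Gamma$. Lemma \ref{lem:surface}(c) now gives $N(v,r)\,\pi\eps^2/2\le2A\eps\log(2/\eps)$.
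\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sys}]
Suppose first that $s\le1$, and take $\eps=s/(4\log Q)$. Proposition \ref{prop:area} gives $N(s/2-\eps)\le CQ\log^2Q$. By Lemma \ref{lem:branch}(b),
\begin{equation}\label{eq:Q}
s\,h(X)\le1+\frac{2\log(CQ\log^2Q)}{1-1/(2\log Q)}\le2\log Q+4\log\log Q+C.
\end{equation}

For $s>1$ we repeat the packing argument of \cite{Katok,KS}. Let $\eps=1/(16\log Q)$, and let $Z\subset X$ be a maximal $2\eps$-separated set. Then $\#Z\le A/(\pi\eps^2)\le CQ\log^2Q$. Fix $0<r<s/2-4\eps$. A loop of length at most $kr$ based in $Z$ is homotopic to a concatenation of $k$ paths between points of $Z$, each of length less than $s/2$. Such a path is determined up to homotopy by its endpoints, so there are at most $(\#Z)^k$ homotopy classes of these loops. Hence $h(X)\le\log(\#Z)/(s/2-4\eps)$, which again gives \eqref{eq:Q}.
\end{proof}

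\noindent\textbf{Step 3: Commutators.} When $s$ is only slightly larger than $\delta$, the factor $1/\eps$ in Proposition \ref{prop:area} is wasteful. We remove it by an argument in the spirit of the Zassenhaus and Margulis lemmas. Walls that pass through a small ball are nearly parallel, so deck transformations that carry one of them to another behave like translations of a line.

\begin{proposition}\label{prop:comm}
Let $s\le1$ and $r=s/100$. A closed ball of radius $r$ in $\tX$ meets at most $CA(1+s/\delta)^2$ walls. Consequently $N(r)\le CA^2(1+s/\delta)^2$.
\end{proposition}

\begin{proof}
The second statement follows from the first by \eqref{eq:N}. Let $D$ be the ball, and assume that it meets at least two walls. Parametrize each wall $W$ that meets $D$ by arclength, with $W(0)\in D$. Fix one of these walls and orient the others with respect to it as in Lemma \ref{lem:fellow}. Any two of them then satisfy
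\begin{equation}\label{eq:parallel}
d(W(t),W'(t))\le12re^{|t|}\qquad(t\in\R).
\end{equation}
By Lemma \ref{lem:net}, each $W$ has a parameter $t_W\in[-\frac12,\frac12]$ such that $W(t_W)$ projects to a point of $Z_{2r}$. Label $W$ by this point and by the orientation that $W$ induces on its gluing curve. There are at most $CA(1+s/\delta)$ labels. It is therefore enough to show that if $M\ge3$ distinct walls $W_1,\dots,W_M$ share a label, then $M\le1+4r/\delta$.

Since the labels agree, there are $g_j\in\pi_1(X)$ and $\tau_j\in[-1,1]$ with $g_jW_1(t)=W_j(t+\tau_j)$ for all $t$. By \eqref{eq:parallel},
\[
d\big(g_jW_1(t),W_1(t+\tau_j)\big)\le12re^{|t+\tau_j|},\qquad
d\big(g_j^{-1}W_1(t),W_1(t-\tau_j)\big)\le12re^{|t|}.
\]
Apply $g_j^{-1},g_i^{-1},g_j,g_i$ in turn to $W_1(0)$, and compare with the points of $W_1$ at the parameters $-\tau_j$, $-\tau_j-\tau_i$, $-\tau_i$, $0$. The errors add up to at most $12r(1+e+e+1)<s$. So the commutator of $g_i$ and $g_j$ moves $W_1(0)$ by less than the systole, and it is trivial. The $g_j$ thus generate an abelian group, which must be cyclic. Write $g_j=g^{k_j}$, where the integers $k_j$ are distinct.

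We claim that $g$ fixes no vertex of $\T$. Otherwise, consider the fixed vertex closest to $W_1$. It is not $W_1$, because the $W_j$ are distinct. It is not any other wall either, since all the sheets adjacent to a fixed wall are fixed. So it is a sheet $S$. Let $V$ be the wall that follows $S$ on the path to $W_1$; possibly $V=W_1$. Then $gV\ne V$. No nontrivial power of $g$ preserves $V$, since $V$ would then be the axis of $g$. Hence the $g_jV$ are distinct boundary walls of $S$, and the path in $\T$ from $W_i$ to $W_j$ passes through $g_iV$ and $g_jV$ whenever $i\ne j$. The segment $[W_i(0),W_j(0)]$ lies in $D$ and meets these two walls. So $D$ meets $M\ge3$ boundary walls of $S$. This contradicts Lemma \ref{lem:surface}(b) and proves the claim.

Since $\T$ is bipartite and $g$ preserves the two types of vertices, $g$ has translation length at least $2$ on $\T$. The segment $[W_1(0),W_j(0)]$ therefore traverses at least $|k_j|$ sheets. By \eqref{eq:collar} we get $|k_j|\,\delta\le2r$, and so $M\le1+4r/\delta$.
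\end{proof}

\noindent\textbf{Step 4: Proof of Theorem \ref{thm:main}(i).} We first check that $N(\mu/100)\le e^{C\Psi}$.
\begin{itemize}
\item If $s\le\delta$, this follows from \eqref{eq:step1}, because $n(\gamma)\le A$.
\item If $s>\delta$ and $\delta\le s^2$, then $K=1/s$. Apply Proposition \ref{prop:area} with $\eps=\frac14\min\{s,1\}$.
\item If $s^2<\delta<s$, then $s<1$ and $K=s/\delta$. Apply Proposition \ref{prop:comm}.
\end{itemize}
Lemma \ref{lem:branch}(b) now gives $h(X)\le C\Phi$ and $N(t)\le e^{C\Psi(1+t/\mu)}$.

It remains to count closed geodesics. Those that do not cross $\Gamma$ lie in chambers. A closed orientable hyperbolic surface of genus $g$ has at most $C(g-1)e^L$ primitive closed geodesics of length at most $L$ \cite[Lemma 6.6.4 and Theorem 4.1.6]{Buser}. We apply this to the doubles of the chambers, or of their orientation covers. It shows that at most $CAe^{2L}$ elements of $\G_X(L)$ do not cross $\Gamma$.

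Let $\G'$ be the set of elements of $\G_X(L)$ that cross $\Gamma$. We will show that $\#\G'\le e^{C\Phi L}$. These geodesics have length at least $\mu$, so we may assume that $L\ge\mu$. Then
\begin{equation}\label{eq:absorb}
1\le\Psi\le\Phi L,\qquad A\le e^{\Phi L},\qquad N(6L)\le e^{C\Phi L}.
\end{equation}

\smallskip\noindent\emph{Case 1: $L\ge1/6$ or $\delta\le s^2$.} Let $\rho=\min\{\mu,1\}$. If $L\ge1/6$, then $\log(1/\rho)\le1/\mu\le6\Phi L$. If $\delta\le s^2$, then $\log(1/\rho)\le\Psi$. In both cases $1/\rho\le e^{6\Phi L}$.

Call a point of $X$ \emph{thick} if every nontrivial deck transformation moves its lifts by at least $\rho/2$. We claim that every $\eta\in\G'$ contains a thick point. This is clear if $s\ge\delta$, so assume that $\mu=\delta$. Let a lift of $\eta$ cross a wall $W$, which covers a gluing curve of length $\ell$. If $\ell\ge1$, the crossing point is thick by \eqref{eq:collar}. If $\ell<1$, put $w=\delta(\ell)/2>1$, and take a point $z$ of the lift at distance $w-1$ from $W$. It lies in a sheet adjacent to $W$. If $gW\ne W$, then $d(z,gz)\ge2$ by \eqref{eq:collar}. If $gW=W$ and $g\ne1$, then
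\[
\sinh\tfrac12d(z,gz)\ge\sinh(\ell/2)\cosh(w-1)\ge e^{-1}\sinh(\ell/2)\sinh w=e^{-1},
\]
so $d(z,gz)>1/2$. This proves the claim.

A maximal $\rho/2$-separated set of thick points has at most $CA/\rho^2$ elements. Fix one lift of each. Every $\eta\in\G'$ is represented by an element $g$ with $d(p,gp)\le L+\rho$ for one of these lifts $p$. For fixed $p$, the balls $D(gp,\rho/4)$ are disjoint and lie in $D(p,3L)$. By Lemma \ref{lem:branch}(a) and \eqref{eq:absorb},
\[
\#\G'\le CA\rho^{-4}e^{3L}N(3L)\le e^{C\Phi L}.
\]

\smallskip\noindent\emph{Case 2: $L<1/6$ and $\delta>s^2$.} Here $\mu/\delta\le e^\Psi$, so $L/\delta\le(L/\mu)e^\Psi\le e^{2\Phi L}$. The set $Z_L$ of Lemma \ref{lem:net} therefore has at most $e^{C\Phi L}$ points. Fix one lift of each.

Let $g$ represent $\eta\in\G'$. Its axis crosses some wall $W$ at a point $x$, and then $gW\ne W$ and $d(x,gW)\le L$. After conjugating $g$, we may assume that $W$ contains one of the fixed lifts $p$, with $d(p,x)\le1/2$. Then $d(p,gp)\le2$, and $d(p,gW)\le2L$ by \eqref{eq:dist}. By \eqref{eq:collar}, the gluing curve covered by $W$ has length greater than $1$. So once $p$ and the wall $gW$ are given, there are at most five possibilities for $gp$, and hence for $g$.

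We must still count the walls within distance $2L$ of $p$. They are all within distance $3L$ of a nearby point $p'$ in the interior of a sheet. Take a gallery containing $p'$ and one of these walls. In it, a ray from $p'$ at angle at most $\pi/4$ from the perpendicular to the wall meets the wall by time $6L$, because $\sqrt2\tanh3L\le\tanh6L$. So each of the walls is reached by continuations of length $6L$ of at least a quarter of the directions at $p'$. By \eqref{eq:N}, the continuations of one direction reach at most $N(6L)$ walls. Averaging over directions, there are at most $4N(6L)$ such walls. Thus
\[
\#\G'\le20\,N(6L)\,\#Z_L\le e^{C\Phi L},
\]
and Theorem \ref{thm:main}(i) is proved.\qed

\subsection{Amalgams with large entropy}\label{sec:examples}

The first two constructions have a single gluing curve $\gamma=\R/B\Z$. Give the legs of $P(B,b)$ the standard parametrizations determined by the main seam. We say that $P(B,b)$ is attached \emph{with shift $\tau$} if the point $t$ of the first leg is glued to $t\in\gamma$, and the point $t$ of the second leg is glued to $t+\tau\in\gamma$.

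We will use two facts about a closed geodesic of length at most $1$. It cannot lie in the interior of a pair of pants \cite[Theorem 4.2.1]{Buser}. By the collar lemma, it cannot cross a simple closed geodesic of length at most $1$ lying in the interior of a chamber.

\subsubsection{Roses}

\begin{proposition}\label{prop:rose}
Let $B>0$, $0<b\le1$ and $m\ge2$. There is an amalgam $X$ with one gluing curve $\gamma$, of length $B$ and with $n(\gamma)=2m$, such that
\[
\sys(X)\ge\min\{b,B,\delta(B)\},\qquad h(X)\ge\frac{\log(2m-1)}{\cosh(b/4)\,\delta(B)}.
\]
If $m$ is even, its area is $2\pi m$.
\end{proposition}

\begin{proof}
Attach $m$ copies of $P(B,b)$ to $\gamma$ with shift $0$, and glue their waists in pairs. If $m$ is odd, close the remaining waist with a copy of $P(b,b)$ whose legs are glued to each other. A closed geodesic that crosses $\gamma$ has length at least $\delta(B)$. By the two facts above, any other primitive closed geodesic has length $B$, $b$, or more than $1$. The $m$ main seams form an admissible rose based at $0\in\gamma$. The entropy bound follows from Lemmas \ref{lem:graph} and \ref{lem:pants}(a).
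\end{proof}

Letting $b\to0$ completes the proof of Theorem \ref{thm:glue}.

\subsubsection{Spirals}

To gain the term $\log K$, we add one pair of pants whose main seam is much shorter than $s$. Its shift prevents it from creating closed geodesics shorter than $s$. Crossing it repeatedly costs very little length, and every crossing offers new ways to branch.

\begin{proposition}\label{prop:spiral}
Suppose that $s\le1/4$, that $s^2\le\delta(B)\le s/4$, and that $m\ge2$ is even. There is an amalgam $X$ of area $2\pi(m+2)$, gluing length $B$ and systole at least $s$ such that $h(X)\ge\frac2s\log(m-1)$ and
\begin{equation}\label{eq:spiral}
h(X)\ge\frac{\log(mJ)}{(s/2+2J\delta)\cosh(2Js)}\qquad\text{for every integer }J\ge1.
\end{equation}
\end{proposition}

\begin{proof}
Attach $P_0=P(B,1)$ to $\gamma$ with shift $2s$. Its main seam has length at most $2\delta$. Close its waist with a copy of $P(1,1)$ whose legs are glued to each other. Next define $b$ by
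\[
\cosh(b/4)=\frac{\sinh(s/4)}{\sinh(\delta/2)}\ge2,
\]
so that the main seam of $P(B,b)$ has length $s/2$. Attach $m$ copies $P_1,\dots,P_m$ of $P(B,b)$ with shift $s$, and glue their waists in pairs. Note that $b>1$ and $B\ge\delta(1/16)>8$.

\smallskip\noindent\emph{The systole.} Suppose that $\eta$ is a closed geodesic of length less than $s$. By Lemma \ref{lem:pants}(a), the distance $a'$ from the waist of $P(B,b)$ to its legs satisfies
\[
\sinh a'\ge\frac{\sinh(\delta/2)}{\sinh(s/4)}\ge\frac{s^2/2}{s/3}>\sinh s.
\]
Together with Lemma \ref{lem:pants}(c), this shows that $\eta$ does not cross the waists of $P_1,\dots,P_m$. It does not cross the two curves of length $1$ either, and it is not contained in a pair of pants. So $\gamma$ cuts $\eta$ into $k\ge1$ arcs in $P_0,\dots,P_m$, where $k\le s/\delta\le1/s$. By Lemma \ref{lem:pants}(b), each arc is homotopic to a main seam.

Give each arc the shift of its pair of pants, with a plus sign if the arc runs from the first leg to the second and a minus sign otherwise. By \eqref{eq:drift}, the endpoint of the arc on $\gamma$ differs from its starting point by this signed shift, up to an error no greater than the length of the arc. Since $\eta$ closes up, the sum $\tau$ of the signed shifts is at distance less than $s$ from $B\Z$. As $|\tau|\le2sk\le2$, we conclude that $|\tau|<s$.

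At most one of the arcs lies outside $P_0$, since each such arc has length at least $s/2$. If there is one, then $\tau$ is an odd multiple of $s$. If there is none, all the signs agree, because $\eta$ changes cuff at each crossing. In that case $\tau=\pm2sk$. Both cases contradict $|\tau|<s$.

\smallskip\noindent\emph{The entropy.} The main seams of $P_1,\dots,P_m$ form an admissible theta graph, which gives the first bound. For the second, let $G$ have vertices $0,1,\dots,2J$, with $j$ sent to $js\in\gamma$. For $j\le2J-1$, join $j$ to $j+1$ by $m$ \emph{long} edges, namely the rungs at $js$ in $P_1,\dots,P_m$. For $j\le2J-2$, join $j$ to $j+2$ by one \emph{short} edge, the rung at $js$ in $P_0$. This defines an admissible map. Long edges have length at most $\frac s2\cosh(2Js)$, and short edges have length at most $2\delta\cosh(2Js)$.

A \emph{move} from a vertex $j\le2J-1$ follows a long edge to $j+1$. It then follows short edges, without backtracking, to any of the $J$ vertices in $\{0,\dots,2J-1\}$ with the parity of $j+1$. There are $mJ$ moves from each such vertex, and each has length at most $(s/2+2J\delta)\cosh(2Js)$. Distinct sequences of moves give distinct reduced paths. Lemma \ref{lem:graph} now yields \eqref{eq:spiral}.
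\end{proof}

\subsubsection{Large systoles}

Here we glue copies of a single surface. The entropy estimates below are instances of the lower bound of \cite{CIM}; what we need in addition is control of the systole.

\begin{proposition}\label{prop:large}
There is a universal constant $C_0$ such that, for all $s\ge1/4$ and $m\ge3$, there are amalgams $X$ and $X'$ of area at most $me^{C_0s}$ and systole at least $s$ with the following properties.
\begin{enumerate}
\item[(a)] $X$ has gluing length $s$, and $h(X)\ge c\log(m-1)/s$.
\item[(b)] $h(X')\ge2\log(m-1)/s$.
\end{enumerate}
\end{proposition}

\begin{proof}
In every genus $g\ge2$ there is a closed hyperbolic surface with systole at least $c\log g$ \cite{BS}. The systole is continuous on moduli space, which is connected, and it takes arbitrarily small values. So there is a closed surface $S$ with systole exactly $s$ and area at most $e^{C_0s}$. Let $\gamma$ be a shortest closed geodesic of $S$, and let $\omega$ be the length of a shortest orthogeodesic of $S$ cut along $\gamma$. Closing up this orthogeodesic with at most half of $\gamma$ gives a noncontractible loop, so $\omega\ge s/2$. The open $\omega/2$-neighborhood of $\gamma$ is an embedded collar of area $2s\sinh(\omega/2)$, so $\omega\le Cs$.

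(a) Let $X$ consist of $m$ copies of $S$ glued along $\gamma$ by the identity. A closed geodesic that crosses $\gamma$ at least twice has length at least $2\omega\ge s$. Any other closed geodesic is a noncontractible loop in one copy of $S$. The $m$ copies of a shortest orthogeodesic form an admissible theta graph, so $h(X)\ge\log(m-1)/\omega$.

(b) Let $\Sigma_0$ be a component of $S$ cut along $\gamma$. We apply Thurston's strip deformation \cite{Thurston,PT}. Attach funnels to $\Sigma_0$, and cut along the complete geodesic extending a simple orthogeodesic. Insert the region of $\HH$ between two lines at distance $\tau$, with the ends of their common perpendicular at the two copies of a fixed point of the cut. Let $\Sigma_\tau$ be the convex core of the result. It depends continuously on $\tau$ and has the same area as $\Sigma_0$.

Collapsing the strip is a $1$-Lipschitz homotopy equivalence, so all closed geodesics of $\Sigma_\tau$ have length at least $s$. The boundary of $\Sigma_\tau$ crosses the strip, so its length tends to infinity with $\tau$. By the area of an embedded boundary collar, the length of the shortest orthogeodesic then tends to $0$. We can therefore choose $\tau\ge0$ so that this length is $s/2$. Let $X'$ consist of $m$ copies of $\Sigma_\tau$ glued along the boundary by the identity. A closed geodesic that crosses the gluing curves changes copy at each crossing. So it crosses at least twice and has length at least $s$. The theta graph now has edges of length $s/2$, which gives (b).
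\end{proof}

\subsubsection{Sharpness of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since the class is nonempty, we have $s\le B$. Every amalgam has entropy at least $1$.

Suppose that $s>1$, so that $\Phi\le1+(\log A)/s$. If $\sqrt A<3e^{C_0s}$, then $\Phi\le C$ and any member of the class will do. Otherwise, use Proposition \ref{prop:large}(a) with $m=\lfloor3\sqrt A\rfloor$.

Now suppose that $s\le1$. It suffices to match the terms $(\log A)/\mu$ and $(\log^+K)/\mu$ separately. Let $B'=\min\{B,\delta(s)\}$, so that $s\le B'\le B$ and $\delta(B')=\mu$. Apply Proposition \ref{prop:rose} with gluing length $B'$, with $b=1$, and with $m$ the largest even integer not exceeding $A/(2\pi)$. This gives a member of the class with entropy at least $c(\log A)/\mu$. If $K<4$, this is enough.

If $K\ge4$, then $s\le1/4$ and $\mu=s$. Define $B'\le B$ by $\delta(B')=s/K=\max\{s^2,\delta\}$. Proposition \ref{prop:spiral} applies with gluing length $B'$ and $m=2$, and it gives a member of the class of area $8\pi$. Taking $J=\lfloor K\rfloor$ in \eqref{eq:spiral}, we obtain
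\[
h(X)\ge\frac{\log K}{\frac52s\cosh2}\ge\frac{\log K}{10\mu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sys}]
If $s>1/4$, use Proposition \ref{prop:large}(b) with $m=\lfloor Ae^{-C_0s}\rfloor$. If $s\le1/4$, use Proposition \ref{prop:spiral} with $\delta(B)=s^2$, and with $m$ the largest even integer such that $2\pi(m+2)\le A$. For $A\ge8\pi$ we have $m-1\ge cA$.

If $1/s<\log Q$, then $A>Q/\log Q$, and the bound $s\,h(X)\ge2\log(m-1)$ suffices. Otherwise take $J=\lfloor1/(s\log Q)\rfloor\ge1$. Then $mJ\ge cQ/\log Q$, and \eqref{eq:spiral} gives
\[
s\,h(X)\ge\frac{2\log(cQ/\log Q)}{(1+4/\log Q)\cosh(2/\log Q)}\ge2\log Q-2\log\log Q-C.\qedhere
\]
\end{proof}

\subsection{Long gluing curves force exponential entropy}\label{sec:lower}

We now prove Theorem \ref{thm:lower}. Let $X$ have area exactly $A$ and gluing length exactly $B$, and put
\[
\kappa=\frac\pi{6A}\sum_\gamma\big(n(\gamma)-2\big)\ell(\gamma).
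\]

\noindent\textbf{Strategy.} When $\kappa$ is large, the chambers contain long thin bands of rungs. We keep just enough short rungs for a point of $\Gamma$ to meet more than two of them on average. This comparison of the bands with their base is borrowed from the theory of systems of isometries; compare \cite{Levitt}. Discretizing the bands gives an admissible graph with short edges and very negative Euler characteristic.

We then apply a theorem of Kapovich and Nagnibeda \cite{KN} and of Lim \cite{Lim}: a finite connected metric graph $G$ with $\chi(G)<0$ and total length $\ell(G)$ satisfies
\begin{equation}\label{eq:KN}
h(G)\,\ell(G)\ge-3\log2\cdot\chi(G).
\end{equation}
It is stated there for graphs without vertices of degree one. Removing such vertices decreases $\ell(G)$ and changes neither $h(G)$ nor $\chi(G)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lower}]
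Since $h(X)\ge1$, we may assume that $\kappa\ge2$. Define $\eps$ by $\log\coth(\eps/2)=\kappa-1$. Then $\eps=2\arctanh(e^{1-\kappa})\le2.1\,e^{1-\kappa}$.

The \emph{spine} of a chamber $\Sigma$ is the set of points with at least two shortest paths to $\partial\Sigma$. It is a finite graph with geodesic edges and vertices of degree at least three, and $\Sigma$ deformation retracts onto it (see \cite{BE} and \cite[Section 2]{Mondello}). It therefore has at most $3|\chi(\Sigma)|$ edges. The spines of all the chambers have at most $k=3A/(2\pi)$ edges in total.

An edge $e$ lifts to a segment of the bisector of two walls $W_e,W_e'$ of one sheet. In the standard parametrizations, its nearest point projections to these walls are $W_e(I_e)$ and $W'_e(I_e)$, for one open interval $I_e$. As $e$ varies, these segments project to a partition of the cuffs, up to finitely many points. Hence
\[
\sum_e|I_e|=\frac12\sum_\gamma n(\gamma)\ell(\gamma)=B+2k\kappa.
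\]
For $t\in I_e$, let $z_e(t)$ be the length of the normal segment from $W_e(t)$ to the bisector. The rung at $t$ has length at most $2z_e(t)$. The trirectangle formulas \cite[Theorem 2.3.1]{Buser} give
\[
\tanh z_e(t)=a_e\cosh t,\qquad\text{where } a_e=\tanh\tfrac12d(W_e,W_e').
\]

Let $J_e=\{t\in I_e:z_e(t)\le\eps\}$, which is an interval, possibly empty. If $t,t'\in I_e\setminus J_e$ have the same sign and $|t|\le|t'|$, then $\cosh(t'-t)\le\cosh t'/\cosh t\le\coth\eps$. This means that $|t'-t|\le\log\coth(\eps/2)=\kappa-1$. Thus $|I_e\setminus J_e|\le2(\kappa-1)$. On $J_e$ we have $z_e(t)\le\frac{\eps}{\tanh\eps}a_e\cosh t$ and $a_e|\sinh t|\le\tanh\eps$, so $\int_{J_e}z_e\le2\eps$. Summing over the edges,
\begin{equation}\label{eq:bands}
\sum_e|J_e|-B\ge2k,\qquad\sum_e\int_{J_e}2z_e(t)\,dt\le4k\eps.
\end{equation}

We now discretize at a scale $\nu\to0$; the implied constants below may depend on $X$. On each gluing curve choose points spaced $\nu$ apart, except for one gap of length in $[\nu,2\nu)$. These $B/\nu+O(1)$ points are the vertices of a graph $G$. For each $e$, let $t_1<t_2<\cdots$ be the parameters $t\in J_e$ at which $W_e(t)$ lies over a vertex. Define $t_1'<t_2'<\cdots$ in the same way using $W_e'$. Both lists have $|J_e|/\nu+O(1)$ entries, and $t_i'=t_i+O(\nu)$. For every index $i$ occurring in both lists, take the projection of $[W_e(t_i),W_e'(t_i')]$ as an edge of $G$. Its length is at most $2z_e(t_i)+O(\nu)$.

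Each point of each cuff is used at most once, so the map $G\to X$ is admissible on every component. By \eqref{eq:bands},
\[
-\nu\,\chi(G)\ge2k-o(1),\qquad\nu\,\ell(G)\le4k\eps+o(1).
\]
By Lemma \ref{lem:graph} and \eqref{eq:KN}, every component $G_0$ satisfies $h(X)\,\ell(G_0)\ge-3\log2\cdot\chi(G_0)$; this is trivial when $\chi(G_0)\ge0$. Summing over the components and letting $\nu\to0$, we obtain
\[
h(X)\ge\frac{3\log2}{2\eps}\ge\frac{3\log2}{4.2}\,e^{\kappa-1}\ge e^{\kappa-2}.\qedhere
\]
\end{proof}

\noindent\textbf{An amalgam with nearly minimal entropy.} To match this bound, we stagger the bands so that three very thin ones never overlap.

\begin{proposition}\label{prop:stagger}
For every $\kappa>0$ there is an amalgam $X$ of area $2\pi$ and gluing length $12\kappa$ with $h(X)\le10e^\kappa$.
\end{proposition}

\begin{proof}
Let $P$ be the pair of pants with three cuffs of length $12\kappa$. The three simple orthogeodesics between different cuffs are its \emph{seams}. Each cuff carries two antipodal feet of seams. Attach the cuffs to $\gamma=\R/12\kappa\Z$ so that, for $j=0,1,2$, the feet on the $j$th cuff go to $2\kappa j$ and $2\kappa j+6\kappa$. For $x\in\gamma$, let $y(x)\in[0,\kappa]$ be the distance along $\gamma$ from $x$ to $2\kappa\Z$. The distances from $x$ to the nearest foot on the three cuffs are, in some order,
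\[
y(x),\qquad2\kappa-y(x),\qquad2\kappa+y(x).
\]
We accordingly call the cuffs \emph{near}, \emph{middle} and \emph{far} at $x$, breaking ties arbitrarily.

By Lemma \ref{lem:pants}(a), the length $a$ of the seams satisfies $\sinh a\ge2\sinh(a/2)=1/\sinh(3\kappa)\ge2e^{-3\kappa}$. Consider an arc of length $\lambda\le1/4$. It is homotopic to a seam by Lemma \ref{lem:pants}(b). By \eqref{eq:drift}, the values of $y$ at its endpoints differ by at most $\lambda$. If an endpoint $x$ has standard parameter $t$, then \eqref{eq:dist} gives $2\lambda\ge\sinh\lambda\ge e^{|t|-3\kappa}$. Hence
\begin{equation}\label{eq:cuffs}
\lambda\ge\tfrac12e^{-y(x)-\kappa}\ \text{ if $x$ is on the middle cuff},\qquad
\lambda\ge\tfrac12e^{y(x)-\kappa}\ \text{ if $x$ is on the far cuff}.
\end{equation}

We verify the hypothesis of Lemma \ref{lem:branch}(b). Let $v$ be a direction. If $N(v,1/4)=1$, take $r=1/4$. Otherwise let $y_0$ be the value of $y$ at the first crossing of a wall, and take
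\[
r=\tfrac14e^{y_0-\kappa}\in\big[\tfrac14e^{-\kappa},\tfrac14\big].
\]
Consider the arcs between consecutive crossings on continuations of $v$ of length $r$. At their endpoints we have $|y-y_0|\le1/4$. By \eqref{eq:cuffs}, none of these arcs has an endpoint on a far cuff, and those with an endpoint on a middle cuff are longer than $re^{-2y_0}$. So at most two arcs meet at any crossing, and the arcs form at most two chains issuing from the first crossing. Of two consecutive arcs in a chain, one uses the middle cuff at their common point. Each chain therefore has at most $2e^{2y_0}+1$ arcs. By \eqref{eq:N},
\[
N(v,r)\le2+2(2e^{2y_0}+1)\le8e^{2y_0},
\]
and so
\[
\frac{\log N(v,r)}r\le4e^\kappa(\log8+2y_0)e^{-y_0}\le4e^\kappa\log8.
\]
Lemma \ref{lem:branch}(b) gives $h(X)\le1+4e^\kappa\log8\le10e^\kappa$.
\end{proof}

Finally, let $A=2\pi q$ with $q$ a positive integer, and let $B>0$. Apply Proposition \ref{prop:stagger} with $\kappa=\pi B/(6A)$. The resulting amalgam is a graph of spaces over a theta graph with three edges, so its fundamental group surjects onto $\Z$. It therefore has a connected cover of degree $q$. This cover is an amalgam of area $A$ and gluing length $12\kappa q=B$, with the same entropy. This completes the proof of Theorem \ref{thm:lower}.

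\begin{thebibliography}{CIM26}

\bibitem[BE88]{BE} B. H. Bowditch and D. B. A. Epstein, Natural triangulations associated to a surface, \emph{Topology} 27 (1988).

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bus92]{Buser} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[BS94]{BS} P. Buser and P. Sarnak, On the period matrix of a Riemann surface of large genus, \emph{Invent. Math.} 117 (1994).

\bibitem[Buy05]{Buyalo} S. Buyalo, Volume entropy of hyperbolic graph surfaces, \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem[CIM26]{CIM} N. Cavallucci and M. Incerti-Medici, The entropy of Gromov--Thurston manifolds and branched coverings, arXiv:2608.24220.

\bibitem[KN07]{KN} I. Kapovich and T. Nagnibeda, The Patterson--Sullivan embedding and minimal volume entropy for outer space, \emph{Geom. Funct. Anal.} 17 (2007).

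\bibitem[Kat82]{Katok} A. Katok, Entropy and closed geodesics, \emph{Ergodic Theory Dynam. Systems} 2 (1982).

\bibitem[KS05]{KS} M. G. Katz and S. Sabourau, Entropy of systolically extremal surfaces and asymptotic bounds, \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem[Laf07]{Lafont} J.-F. Lafont, Diagram rigidity for geometric amalgamations of free groups, \emph{J. Pure Appl. Algebra} 209 (2007).

\bibitem[LL10]{LL} F. Ledrappier and S. Lim, Volume entropy of hyperbolic buildings, \emph{J. Mod. Dyn.} 4 (2010).

\bibitem[Leu06]{Leuzinger} E. Leuzinger, Entropy of the geodesic flow for metric spaces and Bruhat--Tits buildings, \emph{Adv. Geom.} 6 (2006).

\bibitem[Lev95]{Levitt} G. Levitt, On the cost of generating an equivalence relation, \emph{Ergodic Theory Dynam. Systems} 15 (1995).

\bibitem[Lim08]{Lim} S. Lim, Minimal volume entropy for graphs, \emph{Trans. Amer. Math. Soc.} 360 (2008).

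\bibitem[Mon09]{Mondello} G. Mondello, Triangulated Riemann surfaces with boundary and the Weil--Petersson Poisson structure, \emph{J. Differential Geom.} 81 (2009).

\bibitem[PT10]{PT} A. Papadopoulos and G. Th\'eret, Shortening all the simple closed geodesics on surfaces with boundary, \emph{Proc. Amer. Math. Soc.} 138 (2010).

\bibitem[PW26]{PW} H. Parlier and Y. Wu, Counting and entropy for hyperbolic surface amalgams, arXiv:2603.15775.

\bibitem[Ric22]{Ricks} R. Ricks, Counting closed geodesics in a compact rank-one locally CAT(0) space, \emph{Ergodic Theory Dynam. Systems} 42 (2022).

\bibitem[Thu86]{Thurston} W. P. Thurston, Minimal stretch maps between hyperbolic surfaces, preprint, 1986, arXiv:math/9801039.

\end{thebibliography}

\end{document}
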